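\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\rsc}{\mathrm{sc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\remark}[1]{\smallskip\noindent{\bf Remark#1.}\ }

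\begin{document}
\title{The Singular Continuous Spectrum of the Electronic\\ Black Box Hamiltonian with Many Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
For a black box with any number of reservoirs we find necessary and sufficient conditions for the singular continuous spectrum to be absent at almost every value of a single coupling constant. For couplings of higher rank we construct a counterexample with a purely absolutely continuous reservoir.
\end{quote}

\section{Introduction and Main Results}

A sample, described by a self-adjoint operator $H_S$ on a finite dimensional Hilbert space $\cH_S$, is put in contact with $M\geq1$ reservoirs. The $j$-th reservoir is a self-adjoint operator $H_j$ on a Hilbert space $\cH_j$. Let $\cH_R=\bigoplus_j\cH_j$, $H_R=\bigoplus_jH_j$ and $H_0=H_S\oplus H_R$. Given non-zero vectors $\delta_j\in\cH_S$ and $\chi_j\in\cH_j$, the coupled system has the Hamiltonian
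\begin{equation}\label{H}
H_\lambda:=H_0+\sum_{j=1}^M\lambda_j\big[(\chi_j,\,\cdot\,)\delta_j+(\delta_j,\,\cdot\,)\chi_j\big],\qquad \lambda\in\rr_*^M,
\end{equation}
where $\rr_*=\rr\setminus\{0\}$. We take $\chi_j$ to be cyclic for $H_j$, which only discards a part of the reservoir that never feels the coupling.

This is the one-particle Hamiltonian of the electronic black box model, and absence of singular continuous spectrum is a hypothesis in the derivations of the Landauer--B\"uttiker formula in \cite{AJPP,N}. For one level and one reservoir, an analogue of the Simon--Wolff theory \cite{SW} is developed in \cite{JKP}. The closest earlier work is that of Grech, Jak\v si\'c and Westrich \cite{GJW}. They give a sufficient condition for $M=2$, valid for almost every pair $(\lambda_1,\lambda_2)$, and point out that their proof is tied to that case. We treat every $M$, we vary only the overall strength $t$ of the coupling $\lambda=t\omega$, and we obtain conditions that are also necessary. We then show that the results do not extend to general finite rank couplings.

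Below, $\cL$ is Lebesgue measure, and \emph{a.e.} and \emph{null} refer to it unless another measure is named. We use three facts about the Borel transform $F(z)=\int(x-z)^{-1}d\mu(x)$, $\im z>0$, of a finite measure $\mu$ (see \cite{Du,J}).
\begin{enumerate}
\item $F$ is of bounded type, that is, a quotient of bounded analytic functions. Every function of bounded type other than $0$ has a finite non-zero boundary value at a.e.\ $E\in\rr$.
\item The density of $\mu_{\rm ac}$ is $\pi^{-1}\im F(E+\ii0)$.
\item For $\mu_{\rm sing}$-a.e.\ $E$, both $\im F(E+\ii\epsilon)$ and $\epsilon^{-1}\mu((E-\epsilon,E+\epsilon))$ tend to $\infty$ as $\epsilon\searrow0$.
\end{enumerate}
Let $\rho_j$ be the spectral measure of $H_j$ and $\chi_j$, let $F_j$ be its Borel transform, and set
\[
L_\lambda(z):=H_S-z-\sum_j\lambda_j^2F_j(z)(\delta_j,\,\cdot\,)\delta_j,\qquad
G_{jk}(z):=(\delta_j,(H_S-z)^{-1}\delta_k).
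\]
For $J\subset\{1,\dots,M\}$ let $\Pi_J$ be the orthogonal projection of $\cH_S$ onto $\{\delta_j\,|\,j\in J\}^\perp$. The eigenvalues of the compressions of $H_S$ to the spaces $\Ran\Pi_J$ form a finite set $\cN\supset\sigma(H_S)$. The set $\cM_0$ of those $E\in\rr\setminus\cN$ at which all $F_j(E+\ii0)$ are finite and non-zero has full measure. We define
\[
\cM_j:=\{E\in\cM_0\,|\,\im F_j(E+\ii0)>0\},\qquad
\cP_j:=\Big\{E\in\cM_0\,\Big|\,\int\frac{d\rho_j(x)}{(x-E)^2}<\infty\Big\}.
\]

There are two sources of singular continuous spectrum. The first is the set
\[
\cX_\omega:=\{E\in\cM_0\,|\,\text{for some $t\in\rr$, $\det L_{t\omega}(E+\ii0)=0$ but $E$ is not an eigenvalue of $H_{t\omega}$}\}.
\]
Lemma \ref{eigen} expresses it through the uncoupled data. The second is an overlap of the reservoirs that the sample cannot detect. With $\rho=\sum_j\rho_j$, put
\[
I(E):=\Big\{j\,\Big|\,\frac{d\rho_j}{d\rho}(E)>0\Big\},\qquad
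n(E):=\#I(E)-\dim\operatorname{span}\{\delta_j\,|\,j\in I(E)\}.
\]
For a Borel set $B\subset\rr$ we shall refer to the condition
\begin{equation}\label{D}
n(E)=0\quad\text{for $\rho_\rsc$-a.e.\ }E\in B.
\end{equation}
It holds if the $\delta_j$ are linearly independent, and also if $H_R$ has no singular continuous spectrum. We write $\one_B^\rsc[H]$ for the singular continuous part of the spectral projection $\one_B[H]$. Our main result is the following.

\begin{theorem}\label{ray}
Let $\omega\in\rr_*^M$ and let $B\subset\rr$ be a Borel set. Then $\one^\rsc_B[H_{t\omega}]=0$ for a.e.\ $t$ if and only if $\cL(B\cap\cX_\omega)=0$ and \eqref{D} holds.

If only $\cL(B\cap\cX_\omega)=0$ is assumed, then for a.e.\ $t$ the restriction of $H_{t\omega}$ to $\Ran\one_B^\rsc[H_{t\omega}]$ is unitarily equivalent to multiplication by $E$ on $\int_B^\oplus\cc^{n(E)}d\rho_\rsc(E)$.
\end{theorem}

The criterion is simpler for a typical direction $\omega$. Join $j$ and $k$ by an edge if $G_{jk}\not\equiv0$, and call the box \emph{connected} if the resulting graph on $\{1,\dots,M\}$ is connected. Up to a finite dimensional summand, every box is a direct sum of connected ones. For $E\in\cM_0$ consider the polynomial
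\[
D_E(y):=\sum_{J\subset\{1,\dots,M\}}(-1)^{\#J}\det\big[G_{jk}(E)\big]_{j,k\in J}\,\prod_{j\in J}y_jF_j(E+\ii0),
\]
whose constant term is $1$. Let $\cX$ be the set of $E\in\cM_0$ such that all $F_j(E+\ii0)$ are real, $E\notin\cP_j$ for some $j$, and $D_E$ has a negative coefficient.

\begin{theorem}\label{generic}
Let the box be connected and let $B\subset\rr$ be a Borel set. Then $\one^\rsc_B[H_\lambda]=0$ for a.e.\ $\lambda\in\rr^M$ if and only if $\cL(B\cap\cX)=0$ and \eqref{D} holds.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{D}.
\begin{enumerate}
\item[\rm(1)] If a.e.\ $E\in B$ lies in $\bigcap_j(\cM_j\cup\cP_j)$, then $\one^\rsc_B[H_{t\omega}]=0$ for every $\omega\in\rr_*^M$ and a.e.\ $t$.
\item[\rm(2)] If the box is connected and a.e.\ $E\in B$ lies in $\bigcup_j\cM_j$, then $\one^\rsc_B[H_\lambda]=0$ for a.e.\ $\lambda$.
\item[\rm(3)] If $M=2$, the hypotheses of {\rm(2)} give $\one^\rsc_B[H_{t\omega}]=0$ for every $\omega\in\rr_*^2$ and a.e.\ $t$.
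\end{enumerate}
\end{corollary}

\remark{ 1} For $M=2$, Part (2) is the main theorem of \cite{GJW}, except that \eqref{D} is not assumed there. It cannot be omitted. Take $\cH_S=\cc$, $H_S=0$, $\delta_1=\delta_2=1$, and let $\rho_1=\rho_2$ be the sum of Lebesgue measure on $B=[0,1]$ and the Cantor measure. The vectors $0\oplus\lambda_2f\oplus(-\lambda_1f)$, $f\in L^2(\rho_1)$, form a reducing subspace on which $H_\lambda$ is a copy of $H_1$. Hence $\one_B^\rsc[H_\lambda]\neq0$ for all $\lambda$. The proof in the arXiv version of \cite{GJW} uses that $G_{11}G_{22}-G_{12}G_{21}$ has finitely many zeros, and this requires $\delta_1$ and $\delta_2$ to be linearly independent.

\remark{ 2} When all $\delta_j$ are parallel, $n(E)=\#I(E)-1$. Simonov and Woracek \cite{SiW} found this multiplicity for star graphs.

\smallskip
These results rest on a spectral averaging theorem along rays. Let $P_S$ be the orthogonal projection onto $\cH_S$ and $\mu_\lambda(B):=\tr P_S\one_B[H_\lambda]P_S$.

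\begin{theorem}[Spectral averaging]\label{average}
For every $\omega\in\rr_*^M$, the measure $\int_\rr\mu_{t\omega}\,dt$ is absolutely continuous on $\rr\setminus\cN$.
\end{theorem}

\remark{} Averaging for a family $H_0+tV$ is usually derived from $V\geq0$. This is so in the work of Liaw and Treil \cite{LT} on finite rank $V$ and in that of Liaw, Saksman and Treil \cite{LST} on bounded $V$. The latter also covers families with several parameters that contain a non-negative direction, and leaves the indefinite one-parameter case open. The family \eqref{H} contains no such direction. Our substitute for positivity is a two-weight estimate, in the spirit of \cite{LT}, applied to each reservoir separately.

\smallskip
It is natural to expect the same for an arbitrary coupling between sample and reservoir, at least when the reservoir has no singular spectrum. This is false.

\begin{theorem}\label{counter}
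Let $\cH_S=\cc^4\oplus\cc^4$ and $H_S=1\oplus(-1)$. There are a purely absolutely continuous self-adjoint operator $H_R$ on a separable Hilbert space $\cH_R$, a linear map $W:\cH_S\to\cH_R$, and a compact null set $A\subset(-\frac12,\frac12)$ such that
\[
\one_A^\rsc\big[H_S\oplus H_R+\lambda(W+W^*)\big]\neq0\qquad\text{for every }\lambda\in\rr_* .
\]
\end{theorem}

Thus an indefinite perturbation of finite rank can create singular continuous spectrum, at every non-zero coupling, in one fixed null set that the unperturbed operator does not charge. We do not know the smallest rank of $W$ for which this is possible.

\section{Proofs}

Inner products are linear in the second argument. Routine measurability checks are left out. We only note that $\{(\omega,E)\,|\,E\in\cX_\omega\}$ is Borel, being the projection of a Borel set with finite fibres.

\subsection{Basic formulas}

We identify $\cH_j$ with $L^2(\rho_j)$ and $\chi_j$ with the function $1$. The Feshbach formula reads
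\begin{equation}\label{fesh}
P_S(H_\lambda-z)^{-1}P_S=L_\lambda(z)^{-1},\qquad\im z>0 .
\end{equation}
In particular, $\tr L_\lambda(z)^{-1}$ is the Borel transform of $\mu_\lambda$.

\begin{lemma}\label{eigen}
Let $E\in\cM_0$ and $\lambda\in\rr_*^M$.
\begin{enumerate}
\item[\rm(1)] If $E\in\cM_j$, then $\ker L_\lambda(E+\ii0)$ is orthogonal to $\delta_j$.
\item[\rm(2)] $E$ is an eigenvalue of $H_\lambda$ if and only if $\ker L_\lambda(E+\ii0)$ contains a non-zero vector orthogonal to all $\delta_j$ with $E\notin\cP_j$.
\end{enumerate}
\end{lemma}
\proof For (1), take the imaginary part of $(\psi,L_\lambda(E+\ii0)\psi)=0$. For (2), note that $\rho_j(\{E\})=0$. The $j$-th component of the eigenvalue equation for $\psi\oplus(f_j)$ is $(x-E)f_j=-\lambda_j(\delta_j,\psi)$. It is solvable in $L^2(\rho_j)$ exactly when $(\delta_j,\psi)=0$ or $E\in\cP_j$. The solution is then unique, and $(\chi_j,f_j)=-\lambda_j(\delta_j,\psi)F_j(E+\ii0)$. The remaining component of the equation becomes $L_\lambda(E+\ii0)\psi=0$. \qed

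\begin{lemma}\label{dark}
Let $\lambda\in\rr_*^M$. On the orthogonal complement of the cyclic space generated by $H_\lambda$ and $\cH_S$, the operator $H_\lambda$ is unitarily equivalent to multiplication by $E$ on $\int^\oplus\cc^{n(E)}d\rho(E)$.
\end{lemma}
\proof This complement is the largest subspace of $\cH_R$ that reduces $H_R$ and is annihilated by $f\mapsto\sum_j\lambda_j(\chi_j,f_j)\delta_j$. On it $H_\lambda=H_R$. Applying the last map to $\one_B[H_R]f$ for all $B$, we see that $f$ belongs to the complement exactly when
\[
\sum_{j\in I(x)}\lambda_j\frac{d\rho_j}{d\rho}(x)f_j(x)\,\delta_j=0\qquad\text{for $\rho$-a.e.\ }x .
\]
The solutions $(f_j(x))_{j\in I(x)}$ form a space of dimension $n(x)$. \qed

\subsection{Proof of Theorem \ref{ray}}

By Lemma \ref{dark} we have to show that $\mu_{t\omega,\rsc}(B)=0$ for a.e.\ $t$ if and only if $\cL(B\cap\cX_\omega)=0$.

Suppose that $\cL(B\cap\cX_\omega)=0$. Then $A:=\cM_0^c\cup(B\cap\cX_\omega)$ is null, and Theorem \ref{average} gives $\mu_{t\omega,\rsc}(A)=0$ for a.e.\ $t$. By \eqref{fesh} and Property 3, the singular part of $\mu_{t\omega}$ on $B\setminus A$ is concentrated on the points where $\det L_{t\omega}(E+\ii0)=0$. These points are eigenvalues, so there are only countably many. Hence $\mu_{t\omega,\rsc}(B)=0$ for a.e.\ $t$.

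For the converse we follow the roots of the determinant in the coupling constant, as in Azamov's theory of the resonance index \cite{Az}. Both $L_{t\omega}$ and $\mu_{t\omega}$ depend only on $s=t^2$. In this proof we denote them by $L_s$ and $\mu_s$, and we set
\[
p(s,z):=\det L_s(z),\qquad m_s(z):=\tr L_s(z)^{-1},\qquad N:=\dim\cH_S .
\]
The letter $U$ stands for a compact subinterval of $(0,\infty)$ with rational endpoints. Let $r_U$ be the density of the absolutely continuous part of $\int_U\mu_{s,\rm sing}\,ds$. By Property 2 and Fubini's theorem, for a.e.\ $E$ and all $U$,
\begin{equation}\label{density}
\lim_{\epsilon\searrow0}\int_U\im m_s(E+\ii\epsilon)\,ds=\int_U\im m_s(E+\ii0)\,ds+\pi r_U(E)<\infty .
\end{equation}

\begin{lemma}\label{root}
For a.e.\ $E\in\cM_0$ the following holds. If $s_0>0$ and $p(s_0,E+\ii0)=0$, then $r_U(E)>0$ for every sufficiently short $U$ having $s_0$ in its interior.
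\end{lemma}
\proof Since $s\partial_sL_s=L_s-(H_S-z)$, formula \eqref{fesh} gives
\[
s\,\partial_s\log p(s,z)=N-\tr\big[(H_S-z)L_s(z)^{-1}\big]=-\int\frac{\tr\big[(H_S-x)P_S\one_{dx}[H_{t\omega}]P_S\big]}{x-z}.
\]
The measure in the numerator is real and is dominated by $(\|H_S\|+|E|+|x-E|)\,d\mu_s(x)$. Therefore
\begin{equation}\label{logder}
s\,|\im\partial_s\log p(s,E+\ii\epsilon)|\leq(\|H_S\|+|E|)\im m_s(E+\ii\epsilon)+N/2 .
\end{equation}

The coefficients of the polynomial $p(\cdot,z)$ lie in the field of functions of bounded type. Let $p_0$ be its monic square-free part over this field. By Property 1, for a.e.\ $E$ the coefficients of $p_0$ have finite boundary values and its discriminant has a non-zero one. For a.e.\ $E$, therefore, distinct roots of $p(\cdot,E+\ii\epsilon)$ have distinct limits as $\epsilon\searrow0$.

Fix such an $E$ for which \eqref{density} also holds. Then
\[
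p(s,E+\ii\epsilon)=(s-s_\epsilon)^kq_\epsilon(s),\qquad k\geq1,
\]
where $s_\epsilon\to s_0$ and the polynomials $q_\epsilon$ converge to a polynomial that does not vanish at $s_0$. By \eqref{fesh}, $s_\epsilon$ is not real for small $\epsilon$. Hence, for short $U$ around $s_0$,
\[
\liminf_{\epsilon\searrow0}\int_U|\im\partial_s\log p(s,E+\ii\epsilon)|\,ds\geq k\pi-O(\cL(U)).
\]
The integral on the right of \eqref{density} tends to $0$ as $U$ shrinks to $s_0$, because its integrand is locally integrable. Combining this with \eqref{logder} we obtain $(\|H_S\|+|E|)\liminf r_U(E)\geq s_0>0$. \qed

For $E\in\cM_0$ we have $p(0,E+\ii0)\neq0$, so $p(\cdot,E+\ii0)$ has finitely many roots. An atom of $\mu_s$ at $E$ is possible only if $s$ is one of them. By Lemma \ref{root}, a.e.\ point of $B\cap\cX_\omega$ thus belongs to one of the countably many sets
\[
X_U:=\{E\in B\,|\,r_U(E)>0\text{ and }\mu_s(\{E\})=0\text{ for all }s\in U\}.
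\]
If $\cL(B\cap\cX_\omega)>0$, then $\cL(X_U)>0$ for some $U$, and
\[
\int_U\mu_{s,\rsc}(B)\,ds\geq\int_U\mu_{s,\rm sing}(X_U)\,ds\geq\int_{X_U}r_U(E)\,dE>0 .
\]
So $\mu_{t\omega,\rsc}(B)>0$ for a set of $t$ of positive measure. \qed

\subsection{Proof of Theorem \ref{generic} and Corollary \ref{cor}}

Let $E\in\cM_0$ avoid the finitely many zeros of those $G_{jk}$ that do not vanish identically. We claim that $\{\omega\,|\,E\in\cX_\omega\}$ has positive measure if $E\in\cX$ and is null otherwise. Given the claim, Fubini's theorem shows that $\cL(B\cap\cX)=0$ if and only if $\cL(B\cap\cX_\omega)=0$ for a.e.\ $\omega$. Theorem \ref{generic} then follows from Theorem \ref{ray} in polar coordinates.

Sylvester's determinant identity and expansion in principal minors give
\[
\det L_\lambda(E+\ii0)=\det(H_S-E)\,D_E(y),\qquad y_j=\lambda_j^2 .
\]
The polynomial $D_E$ has degree exactly one in each variable, since $G_{jj}(E)\neq0$. The factors in a non-trivial factorization of $D_E$ would therefore depend on complementary groups of variables. For $j$ and $k$ in different groups, comparison of the coefficients of $y_jy_k$ would give $G_{jj}G_{kk}-|G_{jk}|^2=G_{jj}G_{kk}$ at $E$. This contradicts connectedness, so $D_E$ is irreducible over $\cc$.

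Suppose that $\ker L_\lambda(E+\ii0)$ contains a non-zero vector orthogonal to $\delta_j$. This vector stays in the kernel when $y_j$ is varied, so $D_E(y)=\partial_jD_E(y)=0$. These two polynomials are coprime. Their common real zeros form an algebraic set of dimension at most $M-2$, which is empty if $M=1$. Hence, for a.e.\ $\omega$ and all $t$, no non-zero vector in $\ker L_{t\omega}(E+\ii0)$ is orthogonal to any $\delta_j$.

For such $\omega$, Lemma \ref{eigen} shows that $E\notin\cX_\omega$ if $E\in\bigcup_j\cM_j$ or $E\in\bigcap_j\cP_j$. In the remaining case $D_E$ is real, and $E\in\cX_\omega$ exactly when $D_E$ has a zero on the ray through $(\omega_1^2,\dots,\omega_M^2)$. If all coefficients are non-negative, there is no zero. If the coefficient of $\prod_{j\in J}y_j$ is negative, put $y_j=R$ for $j\in J$ and $y_j=1/R$ otherwise. For large $R$ this monomial dominates, and $D_E(y)<0$. As $D_E(0)=1$, every ray passing near $y$ contains a zero. This proves the claim and Theorem \ref{generic}.

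We turn to the corollary. Under the hypothesis of Part (1), Lemma \ref{eigen} gives $\cL(B\cap\cX_\omega)=0$ for every $\omega$. Part (2) holds because $\cX$ is disjoint from every $\cM_j$. For Part (3), let $E\in\cM_1$ and $0\neq\psi\in\ker L_\lambda(E+\ii0)$. Then $(\delta_1,\psi)=0$, so $\psi$ is a multiple of $(H_S-E)^{-1}\delta_2$, and $G_{12}(E)=0$. The same applies to $\cM_2$. Thus $\cX_\omega\cap(\cM_1\cup\cM_2)$ is finite. \qed

\subsection{Proof of Theorem \ref{average}}

Fix a unit vector $\varphi\in\cH_S$ and a null Borel set $A\subset\rr\setminus\cN$. Let $\nu_t$ be the spectral measure of $H_{t\omega}$ and $\varphi$, and let $m$ be the measure $dt\,d\nu_t(x)$ on $\rr_*\times\rr$. It suffices to prove that $m(\rr_*\times A)=0$.

Define Borel functions $\psi(t,x)\in\cH_S$ and $u_j(t,x),v_j(t,x)\in\cc$ by
\[
P_S\one_{dx}[H_{t\omega}]\varphi=\psi(t,x)\,d\nu_t(x),\qquad(\chi_j,\one_{dx}[H_{t\omega}]\varphi)=u_j(t,x)\,d\nu_t(x),\qquad v_j:=(\delta_j,\psi).
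\]
For fixed $t$ they belong to $L^2(\nu_t)$. For $e\in\cH_S$ we have $H_{t\omega}e=H_Se+t\sum_j\omega_j(\delta_j,e)\chi_j$. Hence, $\nu_t$-a.e.,
\begin{equation}\label{gen}
(H_S-x)\psi+t\sum_j\omega_ju_j\delta_j=0,\qquad(\varphi,\psi)=1 .
\end{equation}
For $t,t'\in\rr_*$ introduce the kernels
\[
w_j(x,y):=\omega_j\big[t\,\overline{v_j(t,x)}\,u_j(t',y)-t'\,\overline{u_j(t,x)}\,v_j(t',y)\big].
\]

\begin{lemma}\label{twoweight}
For every bounded interval $I$,
\[
\int_I\!\int_I|w_j(x,y)|^2\,d\nu_t(x)\,d\nu_{t'}(y)\leq2\cL(I)^2 .
\]
Moreover, $\overline{v_j(t,x)}\,u_j(t,x)$ is real for $\nu_t$-a.e.\ $x\in A$.
\end{lemma}
\proof Let $f$ and $g$ be bounded Borel functions vanishing off $I$. Put $\Psi=f(H_{t\omega})\varphi$ and $\Psi'=g(H_{t'\omega})\varphi$. Let $P_j$ be the projection onto $\cH_j$ and $c$ the midpoint of $I$. Since $P_jH_{t\omega}=H_jP_j+t\omega_j(\delta_j,\cdot\,)\chi_j$,
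\[
((H_{t\omega}-c)\Psi,P_j\Psi')-(P_j\Psi,(H_{t'\omega}-c)\Psi')=\iint\overline{f(x)}\,w_j(x,y)\,g(y)\,d\nu_t(x)\,d\nu_{t'}(y).
\]
The left side is at most $\cL(I)\|f\|_{L^2(\nu_t)}\|g\|_{L^2(\nu_{t'})}$ in modulus. So the kernel $w_j$ on $I\times I$ defines an operator of norm at most $\cL(I)$. Its rank is at most two, and the bound on its Hilbert--Schmidt norm follows.

Now take $t'=t$ and let $I$ shrink symmetrically to $x$. The mean of $w_j$ over $I\times I$ with respect to $\nu_t\otimes\nu_t$ is at most $\cL(I)/\nu_t(I)$ in modulus. By Property 3 this tends to $0$ for $\nu_t$-a.e.\ $x\in A$. By Lebesgue differentiation applied to $u_j$ and $v_j$, the mean also tends to $w_j(x,x)=2\ii t\omega_j\im(\overline{v_j}u_j)$. \qed

We split $\rr_*\times A$ according to the set $J=\{j\,|\,v_j(t,x)=0\}$ and consider one value of $J$. For $j\notin J$ put $\alpha_j:=-u_j/(t\omega_jv_j)$, which is real $m$-a.e.\ by Lemma \ref{twoweight}. We have $0\neq\psi\in\Ran\Pi_J$. Applying $\Pi_J$ to \eqref{gen} we find that $(x,\alpha,t)$ is a zero of the real polynomial
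\[
d_J(x,\alpha,t):=\det\nolimits_{\Ran\Pi_J}\Pi_J\Big[H_S-x-t^2\sum_{j\notin J}\omega_j^2\alpha_j(\delta_j,\,\cdot\,)\delta_j\Big].
\]
Since $x\notin\cN$, $d_J(x,\alpha,0)\neq0$. Thus $t$ is a root of finite order, and $\partial_t^rd_J=0\neq\partial_t^{r+1}d_J$ at $(x,\alpha,t)$ for some $r\geq0$. By the implicit function theorem, the set of all such points is covered by countably many graphs on which $t$ is a Lipschitz function of $(x,\alpha)$.

Up to an $m$-null set, $\rr_*\times A$ is therefore a countable union of Borel sets $X$ with the following properties. The set $J$ is constant on $X$. The functions $|t|$ and $|v_j|$, $j\notin J$, are bounded away from zero on $X$. Finally, for $(t,x),(t',y)\in X$,
\[
|t-t'|\leq C\Big(|x-y|+\sum_{j\notin J}|\alpha_j(t,x)-\alpha_j(t',y)|\Big).
\]
Here and below the constants depend on $X$ but not on $I$. For $j\notin J$,
\[
w_j(x,y)=\omega_j^2\,tt'\,\overline{v_j(t,x)}\,v_j(t',y)\,\big(\alpha_j(t,x)-\alpha_j(t',y)\big).
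\]
If $x$ and $y$ lie in an interval $I$, it follows that $(t-t')^2\leq C'\big(\cL(I)^2+\sum_j|w_j(x,y)|^2\big)$. Set $h(t):=\nu_t(\{x\in I\,|\,(t,x)\in X\})\leq1$. Integrating over $x$ and $y$ and using Lemma \ref{twoweight}, we get
\[
(t-t')^2h(t)h(t')\leq\kappa^2\quad\text{for all }t,t',\qquad\kappa:=C''\cL(I).
\]
If $a:=\sup h>0$, choose $t'$ with $h(t')\geq a/2$. Then
\[
m(X\cap(\rr\times I))=\int h(t)\,dt\leq\int\min\Big(a,\frac{2\kappa^2}{a(t-t')^2}\Big)dt=4\sqrt2\,C''\cL(I).
\]
The resulting bound is trivial if $a=0$. Since $A$ can be covered by intervals of arbitrarily small total length, $m(X)=0$. \qed

\subsection{Proof of Theorem \ref{counter}}

We build finite dimensional reservoirs for which certain eigenvalues $E_w$ do not depend on $\lambda$ and have spectral weight at least $s/Q_w(s)$, where $s=\lambda^2$. At each stage every such eigenvalue is split into three. The total weight stays positive for $s\neq0$, while the weight $\sum_w1/Q_w(0)$ that governs the uncoupled reservoir tends to zero. The index $w$ runs over the finite words in the letters $1,2,3$, and $|w|$ is the length of $w$.

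\begin{lemma}\label{poly}
There are polynomials $Q_w$ of degree two, strictly positive on $\rr$, with $Q_\emptyset(s)=1+s^2$ and the following properties.
\begin{enumerate}
\item[\rm(1)] $\sup_{s\in\rr}\sum_{k=1}^3Q_w(s)/Q_{wk}(s)<1$ for every $w$.
\item[\rm(2)] $\sum_{|w|=n}1/Q_w(0)\to0$ as $n\to\infty$.
\item[\rm(3)] For $s\neq0$, $\inf_n\sum_{|w|=n}1/Q_w(s)>0$ and $\max_{|w|=n}1/Q_w(s)\to0$.
\end{enumerate}
\end{lemma}
\proof Let $\epsilon_n=(n+4)^{-1/2}$, so that $\sum\epsilon_n^2=\infty$ and $\sum\epsilon_n^3<\infty$. Define points of the upper half-plane by $p_\emptyset=\ii$ and, for $|w|=n$,
\[
p_{wk}:=\frac{p_w-c_k\overline{p_w}}{1-c_k},\qquad c_k:=\epsilon_ne^{2\pi\ii k/3}.
\]
Put $\pi_w(s):=\im p_w/|1-sp_w|^2$. With the unimodular number $\zeta=(1-s\overline{p_w})/(1-sp_w)$ one computes
\[
\frac{\pi_{wk}(s)}{\pi_w(s)}=\frac{1-\epsilon_n^2}{|1-c_k\zeta|^2},\qquad
\frac13\sum_k\frac{\pi_{wk}(s)}{\pi_w(s)}=\frac{1-\epsilon_n^6}{|1-\epsilon_n^3\zeta^3|^2}\in[\tau_n^{-1},\tau_n],\qquad\tau_n:=\frac{1+\epsilon_n^3}{1-\epsilon_n^3}.
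\]
Let $R_w\geq1$ be the maximum of $\im p_v$ over the initial segments $v$ of $w$, including $\emptyset$ and $w$. Let $\kappa_n=\prod_{l<n}(1-3\epsilon_l^3)$, which decreases to a positive limit. We define
\[
\frac1{Q_w(s)}:=\frac{\kappa_n\,\pi_w(s)}{3^nR_w},\qquad n=|w|.
\]
Part (1) follows from $R_{wk}\geq R_w$ and $(1-3\epsilon_n^3)\tau_n<1$.

Write $\mathbb E_n$ for the average over the words of length $n$. The mean over $k$ of $(\im p_{wk}/\im p_w)^{1/2}$ does not depend on $w$ and equals $1-\epsilon_n^2/4+O(\epsilon_n^3)$. Hence $\mathbb E_n(\im p_w)^{1/2}\to0$. Part (2) follows, since
\[
\pi_w(0)/R_w\leq\min(1,\im p_w)\leq(\im p_w)^{1/2}.
\]

Let $s\neq0$ and $\tau=\prod_n\tau_n<\infty$. Then $\mathbb E_n\pi_w(s)\geq\tau^{-1}(1+s^2)^{-1}$. If $\im p_v>R\geq1$, then $\pi_v(s)\leq(s^2R)^{-1}$. Grouping the words by their first initial segment $v$ with $\im p_v>R$, we see that those with $R_w>R$ contribute at most $\tau(s^2R)^{-1}$ to $\mathbb E_n\pi_w(s)$. Thus
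\[
\mathbb E_n\frac{\pi_w(s)}{R_w}\geq\frac1R\Big(\frac1{\tau(1+s^2)}-\frac\tau{s^2R}\Big),
\]
which is positive for large $R$. Finally, $1/Q_w(s)\leq3^{-n}\prod_{l<n}\frac{1+\epsilon_l}{1-\epsilon_l}\to0$. \qed

A \emph{model of order $n$} consists of a finite dimensional Hilbert space $\cK_n$, a self-adjoint operator $K_n$ on it, a map $W_n:\cH_S\to\cK_n$, and data $(E_w,\eta_w,a_w,b_w)$ for $|w|=n$. The $E_w\in(-\frac12,\frac12)$ are distinct, the $\eta_w\in\cH_S$ are unit vectors, and the $2\cdot3^n$ vectors $a_w,b_w\in\cK_n$ are linearly independent. We require
\begin{gather}
W_n^*a_w=-(H_S-E_w)\eta_w,\quad W_n^*b_w=0,\qquad K_na_w=E_wa_w,\quad K_nb_w=E_wb_w-W_n\eta_w,\label{mode}\\
\|a_w+sb_w\|^2=Q_w(s)-s\qquad(s\in\rr).\label{norm}
\end{gather}
These equations imply that, for all $\lambda\in\rr$,
\begin{equation}\label{flat}
\Psi_w:=\lambda\eta_w\oplus(a_w+\lambda^2b_w)
\end{equation}
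is an eigenvector of $H_S\oplus K_n+\lambda(W_n+W_n^*)$ with eigenvalue $E_w$, and that $\|\Psi_w\|^2=Q_w(\lambda^2)$. Let $\cT_n$ be the span of the $a_w,b_w$ and let $\cD_n:=\cK_n\ominus\cT_n$.

Equations \eqref{mode} can be read as defining $W_n^*$ on $\cT_n$ and, once $W_n^*$ is also chosen on $\cD_n$, as defining $K_n$ on $\cT_n$. Taking inner products shows that this map is symmetric on $\cT_n$ if and only if
\begin{equation}\label{iso}
(\eta_w,(H_S-E_w)\eta_w)=0
\end{equation}
for all $w$ and, for $v\neq w$,
\begin{equation}\label{gram}
(a_v,a_w)=(b_v,b_w)=0,\qquad(a_v,b_w)=\frac{(\eta_v,(H_S-E_v)\eta_w)}{E_v-E_w}.
\end{equation}
It then has a unique self-adjoint extension with any prescribed self-adjoint compression to $\cD_n$.

For a model of order $0$, take $\cK_0=\cc^2\oplus\cH_S$, $E_\emptyset=0$, a unit vector $\eta_\emptyset$ satisfying \eqref{iso}, and unit vectors $a_\emptyset,b_\emptyset\in\cc^2$ with $(a_\emptyset,b_\emptyset)=-\frac12$. Let $W_0^*$ be the identity on $\cD_0=\cH_S$.

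\begin{lemma}\label{step}
Given a model of order $n$ and $\beta>0$, there is a model of order $n+1$ with $\cK_{n+1}\supset\cK_n$, $\cD_{n+1}\supset\cD_n$ and $W_{n+1}^*=W_n^*$ on $\cD_n$, such that each of
\[
\|W_{n+1}-W_n\|,\quad\|(K_{n+1}-K_n)\!\upharpoonright\!\cK_n\|,\quad\|K_{n+1}\|-\|K_n\|,\quad|E_{wk}-E_w|,\quad\|P_{\cK_n}a_{wk}-a_w\|
\]
is at most $\beta$. Here $P_{\cK_n}$ is the orthogonal projection onto $\cK_n$.
\end{lemma}
\proof We use the matrix Fej\'er--Riesz theorem \cite{RR}: a quadratic matrix polynomial that is positive semidefinite on $\rr$ equals $\Phi(s)^*\Phi(s)$ for real $s$, where $\Phi(s)=\Phi_0+s\Phi_1$.

Fix $w$ of length $n$, and let $Y(s)$ be the $3\times3$ matrix with entries $Q_{wk}(s)-Q_w(s)$ on the diagonal and $-Q_w(s)$ off it. By Lemma \ref{poly}(1) and the Cauchy--Schwarz inequality, $Y(s)\geq\epsilon(1+s^2)$ for some $\epsilon>0$. Factor $Y(s)-\epsilon(1+s^2)$ as above. With $(e_k)$ the standard basis of $\cc^3$, put
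\[
a_k':=\Phi_0e_k\oplus\sqrt\epsilon\,e_k\oplus0,\qquad b_k':=\Phi_1e_k\oplus0\oplus\sqrt\epsilon\,e_k .
\]
These six vectors are linearly independent, and $(a_k'+sb_k',a_l'+sb_l')=Y_{kl}(s)$. Call their span $\cK_w'$ and set
\[
\cK_{n+1}:=\cK_n\oplus\bigoplus_w\cK_w',\qquad\tilde K:=K_n\oplus\bigoplus_wE_w,\qquad\tilde a_{wk}:=a_w+a_k',\qquad\tilde b_{wk}:=b_w+b_k' .
\]
The vectors $\tilde a_{wk},\tilde b_{wk}$ are linearly independent. Their span will be $\cT_{n+1}$, and it is orthogonal to $\cD_n$. The data $(E_w,\eta_w,\tilde a_{wk},\tilde b_{wk})$ satisfy \eqref{mode} for $\tilde K$ and $W_n$. Furthermore,
\[
(\tilde a_{wk}+s\tilde b_{wk},\tilde a_{wl}+s\tilde b_{wl})=\begin{cases}Q_{wk}(s)-s,&k=l,\\-s,&k\neq l.\end{cases}
\]
So for $k\neq l$ we have $(\tilde a_{wk},\tilde a_{wl})=(\tilde b_{wk},\tilde b_{wl})=0$, and the numbers $\gamma_{kl}:=(\tilde a_{wk},\tilde b_{wl})$ satisfy $\gamma_{kl}+\overline{\gamma_{lk}}=-1$. It follows that the matrix $T_{kl}:=k+(k-l)\gamma_{kl}$ is Hermitian.

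Next we separate the energies. By \eqref{iso}, both components of $\eta_w\in\cc^4\oplus\cc^4$ are non-zero. On the orthogonal complement of $\eta_w$ and $H_S\eta_w$, the form $(\,\cdot\,,(H_S-E_w)\,\cdot\,)$ therefore has signature $(3,3)$. We can thus choose $\theta_1,\theta_2,\theta_3$ in this complement with $(\theta_k,(H_S-E_w)\theta_l)=T_{kl}$. For small $\Delta>0$ put
\[
E_{wk}:=E_w+k\Delta,\qquad\eta_{wk}:=\eta_w+\sqrt\Delta\,\theta_k .
\]
Then
\begin{equation}\label{split}
(\eta_{wk},(H_S-E_{wk})\eta_{wl})=\Delta(T_{kl}-k)+O(\Delta^2)=\Delta(k-l)\gamma_{kl}+O(\Delta^2).
\end{equation}
Multiplying the second component of $\eta_{wk}$ by a factor $1+O(\Delta^2)$, we achieve \eqref{iso} exactly. We then normalize $\eta_{wk}$, which takes a factor $1+O(\Delta)$. Neither change affects \eqref{split}.

Let $\Gamma_0>0$ be the Gram matrix of all the vectors $\tilde a_{wk},\tilde b_{wk}$. Let $\Gamma_\Delta$ be the Hermitian matrix with the same $2\times2$ diagonal blocks, whose other entries are prescribed by \eqref{gram} for the new energies and vectors $\eta$. Then $\Gamma_\Delta\to\Gamma_0$ as $\Delta\to0$. For two words with the same parent this is \eqref{split}. For different parents it follows from \eqref{gram} at order $n$ by continuity.

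Changing the basis by $\Gamma_0^{-1/2}\Gamma_\Delta^{1/2}$, we obtain a basis $a_{wk},b_{wk}$ of $\cT_{n+1}$ that has Gram matrix $\Gamma_\Delta$ and tends to $\tilde a_{wk},\tilde b_{wk}$. It satisfies \eqref{norm} and \eqref{gram}. Define $W_{n+1}^*$ and $K_{n+1}$ on $\cT_{n+1}$ by \eqref{mode}. On $\cD_{n+1}$ let $W_{n+1}^*=W_n^*$, and let $K_{n+1}$ have the same compression as $\tilde K$. As $\Delta\to0$, $W_{n+1}\to W_n$ and $K_{n+1}\to\tilde K$. Since the $E_w$ are eigenvalues of $K_n$, we have $\|\tilde K\|=\|K_n\|$. It remains to take $\Delta$ small. \qed

We apply Lemma \ref{step} repeatedly, with $\beta=\beta_n\leq2^{-n-1}$. Let $\cK$ and $\cD$ be the completions of $\bigcup_n\cK_n$ and $\bigcup_n\cD_n$. Then $W_n\to W$ in norm, and $K_n\oplus0$ converges strongly to a self-adjoint operator $K$ with $\|K\|\leq\|K_0\|+1$. We impose two further smallness conditions on the $\beta_n$.

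First, at stage $n$ we choose disjoint closed intervals $I_w\subset(-\frac12,\frac12)$ centred at the $E_w$, of total length at most $2^{-n}$. If $\beta_n$ is small, the next intervals can be chosen with $I_{wk}\subset I_w$. Then $A:=\bigcap_n\bigcup_{|w|=n}I_w$ is a compact null set.

Second, let $\mathcal C_n\subset\cK_n$ be the cyclic space generated by $K_n$ and $\cD_n$. It has a finite basis of vectors $K_n^ld$ with $d\in\cD_n$. We take $\sum_{m\geq n}\beta_m$ so small that every unit vector of $\mathcal C_n$ lies within $1/(n+1)$ of the cyclic space generated by $K$ and $\cD$.

\begin{lemma}\label{cyclic}
$\cD$ is cyclic for $K$.
\end{lemma}
\proof The space $\cK_n\ominus\mathcal C_n$ is contained in $\cT_n$ and is spanned by eigenvectors of $K_n$. Let $\phi=\sum_w(x_wa_w+y_wb_w)$ be one of them, with eigenvalue $E$. By \eqref{mode},
\[
\sum_w(E_w-E)(x_wa_w+y_wb_w)=W_n\sum_wy_w\eta_w .
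\]
The $\cD_0$-component of $W_n$ is the identity, so $\sum_wy_w\eta_w=0$. The left side then vanishes, so only one $w$ occurs in $\phi$, and $y_w=0$. Thus $\cK_n\ominus\mathcal C_n$ lies in the span of the $a_w$, which are orthogonal and have $\|a_w\|^2=Q_w(0)$.

Let $\phi\in\cK_m$. By Lemma \ref{step}, $(a_w,\phi)$ is bounded uniformly over all words with $|w|\geq m$. Hence, by Lemma \ref{poly}(2),
\[
\operatorname{dist}(\phi,\mathcal C_n)^2\leq\sum_{|w|=n}\frac{|(a_w,\phi)|^2}{Q_w(0)}\to0\qquad(n\to\infty).
\]
The second condition on the $\beta_n$ completes the proof. \qed

We are now in a position to define the reservoir. Let $\ell(x)=(\pi(1+x^2))^{-1/2}$, and define $C:\cK\to L^2(\rr;\cD)$ by $C\phi=\ell\,P_\cD\phi$. Set
\[
\cH_R:=\cK\oplus L^2(\rr;\cD),\qquad H_R:=K\oplus x+C+C^*,
\]
and regard $W$ as a map into $\cH_R$. For $\im z>0$, the compression of $(H_R-z)^{-1}$ to $\cK$ is $(K-z+(z+\ii)^{-1}P_\cD)^{-1}$. Since $\im(z+\ii)^{-1}\leq-|z+\ii|^{-2}$, its further compression to $\cD$ has norm at most $|z+\ii|^2$. By Property 3, the singular subspace $\mathcal S$ of $H_R$ is orthogonal to $\cD$.

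The projection onto $L^2(\rr;\cD)$ therefore intertwines $H_R\!\upharpoonright\!\mathcal S$ with multiplication by $x$. The first operator is singular and the second is absolutely continuous, so the projection vanishes on $\mathcal S$. Thus $\mathcal S$ is a $K$-invariant subspace of $\cK\ominus\cD$, and $\mathcal S=\{0\}$ by Lemma \ref{cyclic}. Hence $H_R$ is purely absolutely continuous.

Finally, fix $\lambda\neq0$, put $s=\lambda^2$, and let $H=H_S\oplus H_R+\lambda(W+W^*)$. Define $H^{(n)}$ on the same space by replacing $K$, $W$, $P_\cD$ with $K_n\oplus0$, $W_n$, $P_{\cD_n}$. The differences $H^{(n)}-H$ are uniformly bounded and tend to zero strongly. So the measures $\mu^{(n)}=\tr P_S\one_{\,\cdot\,}[H^{(n)}]P_S$ converge weakly to the corresponding measure $\mu$ of $H$. The vectors \eqref{flat} with $|w|=n$ are orthogonal to $\cD_n$, and hence are eigenvectors of $H^{(n)}$. Consequently $\mu^{(n)}\geq\nu^{(n)}$, where $\nu^{(n)}$ is the measure with mass $s/Q_w(s)$ at each point $E_w$, $|w|=n$.

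Let $\nu$ be a weak limit point of the $\nu^{(n)}$. Then $\nu\leq\mu$ and $\nu$ is supported in $A$. Lemma \ref{poly}(1) gives $\nu(I_w)\leq s/Q_w(s)$ for every $w$. By Lemma \ref{poly}(3), $\nu$ is non-zero and has no atoms. Therefore $\mu_\rsc(A)\geq\nu(A)>0$. \qed

\end{document}
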